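\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp log-H\"older regularity]{Sharp log-H\"older regularity of stationary measures: unions of balls, local moments and dependent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

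\begin{abstract}
We study random homeomorphisms of a compact metric space with no common invariant measure. Under a logarithmic moment of order $\alpha$ for the Lipschitz constant, a stationary measure gives mass $O(\log(2N)\,|\log r|^{-\alpha})$ to every union of $N\le r^{-c}$ balls of radius $r$. If the moment is assumed only for one ball at a time, so that the maps need not be Lipschitz, the modulus of continuity is $|\log r|^{-\alpha}\log|\log r|$. Both bounds are sharp, and for M\"obius-type actions the local condition determines the exact exponent. Both bounds extend to dependent maps, with no mixing assumption.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline of the main results}

Limit theorems for random dynamical systems often rest on a bound for the probability that a random orbit lands in a given small set. Gorodetski, Kleptsyn and Monakov \cite{GKM} obtained a H\"older bound from the absence of an invariant measure and a power moment of the Lipschitz constant. For heavier tails the following is known.

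\begin{theorem}[Monakov, \cite{M}]\label{thm:M}
Let $\mu$ be a distribution on the bi-Lipschitz homeomorphisms of a closed Riemannian manifold, with no common invariant probability measure. If $\log\max(\Lip(f),\Lip(f^{-1}))$ has a finite moment of order $\alpha>0$, then every stationary measure satisfies $\nu(B_r(x))\le C|\log r|^{-\alpha/2}$.
\end{theorem}

The same paper proves log-H\"older regularity with some exponent for bi-H\"older maps, and treats independent maps with varying distributions. Three questions remain.
\begin{itemize}
\item What is the best exponent, and how many balls can be heavy at once?
\item Does one have to control a map everywhere, or only near a given ball?
\item Is independence needed?
\end{itemize}

The next two theorems answer the first two questions. In both, $\mu$ is a distribution on the homeomorphisms of a compact metric space with no common invariant measure, and $\nu$ is any $\mu$-stationary measure. Full statements are in Section~\ref{sec:results}.

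\begin{theorem}\label{thm:introLip}
If $\log\Lip(f^{-1})$ has a finite moment of order $\alpha>0$, then there are $C,c>0$ such that
\[
\nu\big(B_r(x_1)\cup\dots\cup B_r(x_N)\big)\le C\,\frac{\log 2N}{|\log r|^{\alpha}}
\qquad\text{for all small $r$ and all } N\le r^{-c}.
\]
\end{theorem}

The case $N=1$ doubles the exponent of Theorem~\ref{thm:M}. Even this optimal one-ball bound says nothing about a union of $|\log r|^{\alpha}$ balls, whereas Theorem~\ref{thm:introLip} stays non-trivial up to $\exp(c|\log r|^{\min(\alpha,1)})$ balls.

\begin{theorem}\label{thm:introLoc}
Assume only that
\[
\sup_{x,\,r}\ \int\Big(\log^+\frac{\operatorname{diam}f^{-1}(B_r(x))}{r}\Big)^{\alpha}d\mu(f)<\infty .
\]
Then $\nu(B_r(x))\le C|\log r|^{-\alpha}\log|\log r|$ for all $x$ and all small $r$.
\end{theorem}

Here the supremum is outside the integral, and the maps need not be Lipschitz or H\"older. The exponent $\alpha$ and the factors $\log 2N$ and $\log|\log r|$ are all optimal. For maps with bounded distortion of cross-ratios the local condition is also necessary at the level of exponents. In that case we obtain the exact log-H\"older exponent of $\nu$, and a criterion for H\"older regularity, with no a priori moment assumption.

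The answer to the third question is no. Both bounds hold for the distribution of the $n$-th point of an orbit, with an error exponentially small in $n$, whenever the conditional law of each map given all the others is comparable to $\mu$. Neither stationarity nor mixing is required.

\subsection{Earlier work}

The best understood case is that of i.i.d.\ strongly irreducible and proximal matrices acting on projective space. Guivarc'h \cite{Gu} proved H\"older regularity under an exponential moment. Under a logarithmic moment of order $\alpha>1$, Benoist and Quint \cite[Proposition 4.5]{BQ} obtained the log-H\"older exponent $\alpha-1$; see also \cite{DKW}. P\'eneau \cite{P1} reached the exponent $\alpha$ for all $\alpha>0$, and in \cite{P2} he bounded the moment of order $2\alpha$ of the norm cancellation between two independent products. Thus for i.i.d.\ matrices the case $N=1$ of Theorem~\ref{thm:introLip}, and the phenomena in Theorem~\ref{thm:moments} below, are due to him. His method, inspired by Gou\"ezel's pivoting \cite{Go}, uses the linear structure. For compactly supported laws on $\SL(2,\R)$ the best H\"older exponent is studied in \cite{Ru}.

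For general homeomorphisms, the best results we know in the literature are those of \cite{GKM,M}. They are used in the non-stationary Central Limit Theorem of \cite{GKM2}, and they fail for non-invertible maps \cite{GK}.

Our proof uses entropy in place of the energy estimates of \cite{GKM,M}. From \cite{GKM} we keep the grouping of steps into blocks and the compactness argument that produces a deterministic image. That vanishing entropy forces invariance is the idea of the invariance principle \cite{L,AV}. We spread the entropy cost of conditioning over the coordinates as in Raz's parallel repetition theorem \cite{Ra}. Dependence is handled by random erasures, a device taken from the area theorem of coding theory \cite{AKB} and the pinning lemma \cite{Mo,RT}.

Section~\ref{sec:results} states the results. Section~\ref{sec:sep} proves a separation estimate for orbits, which is applied in Sections~\ref{sec:Lip} and~\ref{sec:loc}. Section~\ref{sec:ex} contains the examples, and Appendix~\ref{app} treats moments and the joint regularity of two measures.

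\section{Main results}\label{sec:results}

Let $M$ be a compact metric space, scaled to have diameter $1$. Balls are closed, and $B_r(F)=\bigcup_{x\in F}B_r(x)$. The group $G=\Homeo(M)$ is Polish in the uniform topology. We write $\mP(\cdot)$ for Borel probability measures with the weak topology, and $\Law(\cdot)$ for the law of a random variable.

A measure $\mu\in\mP(G)$ has \textbf{no invariant measure} if no $\sigma\in\mP(M)$ satisfies $f_*\sigma=\sigma$ for $\mu$-a.e.\ $f$. It has \textbf{no deterministic image} if no $\sigma,\sigma'\in\mP(M)$ satisfy $f_*\sigma=\sigma'$ for $\mu$-a.e.\ $f$. A measure $\nu\in\mP(M)$ is \emph{$\mu$-stationary} if $\nu=\int f_*\nu\,d\mu(f)$. It is \emph{$\alpha$-log-H\"older} if $\sup_x\nu(B_r(x))=O(|\log r|^{-\alpha})$ as $r\to0$, and \emph{H\"older} if this supremum is $O(r^c)$ for some $c>0$.

A \emph{system} is a random point $Z\in M$ together with random maps $f_1,\dots,f_n\in G$, with an arbitrary joint law. Put
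\[
T_j=f_j\circ\dots\circ f_1,\qquad \nu_n=\Law(T_n(Z)),\qquad \pi_i=\Law\big(f_i\mid Z,\ (f_j)_{j\ne i}\big).
\]

\begin{definition}\label{def:nd}
A system is \emph{non-degenerate} if, for some $b\ge1$, one of the following holds almost surely for all $i$:
\begin{itemize}
\item[\textbf{(I)}] $b^{-1}\mu\le\pi_i\le b\mu$, where $\mu\in\mP(G)$ is fixed and has no invariant measure.
\item[\textbf{(II)}] $\pi_i\in K$ and $\pi_i\le b\lambda_i$, where $K\subset\mP(G)$ is a fixed compact set of measures with no deterministic image, and the $\lambda_i\in\mP(G)$ are non-random.
\end{itemize}
\end{definition}

The stationary and non-stationary settings of \cite{M} are (I) and (II) with $b=1$. Condition (I) also holds if $Z$ is fixed and $(f_1,\dots,f_n)$ has density proportional to $e^{H}$ with respect to $\mu^{\otimes n}$, where a change of one coordinate changes $H$ by at most $\log b$. This includes Gibbs measures with absolutely summable interactions at any temperature. If only finitely many maps are used, the bound $\pi_i\le b\lambda_i$ in (II) is automatic.

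\begin{definition}
For $f\in G$, $x\in M$ and $r\in[0,1]$ let
\[
\ell(f)=1+\log\Lip(f^{-1})\in[1,\infty],\qquad
R_f(x,r)=\max_{y\in B_r(x)}d\big(f^{-1}(x),f^{-1}(y)\big).
\]
\end{definition}

In the next three theorems the constants depend only on $M$, on $b$, on $\mu$ or $K$, and on the data $C_0,\alpha,\omega$ in the hypotheses. In particular they do not depend on $n$.

\begin{theorem}\label{thm:Lip}
Consider a system satisfying the following assumptions:
\begin{itemize}
\item It is non-degenerate.
\item For some $\alpha>0$ and $C_0$, almost surely $\int\ell(f)^\alpha\,d\pi_i(f)\le C_0$ for all $i$.
\end{itemize}
Then there are $C,c>0$ and $\theta\in(0,1)$ such that for every $0<r<1/20$ and every set $F\subset M$ with $1\le N\le r^{-c}$ points,
\begin{equation}\label{eq:Lip}
\nu_n(B_r(F))\le C\,\frac{\log 2N}{|\log r|^{\alpha}}+CN\theta^n .
\end{equation}
If $\alpha\le1$, no upper bound on $N$ is needed.
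\end{theorem}

For $\alpha>1$ some restriction on $N$ is necessary, since a closed manifold is covered by $r^{-O(1)}$ balls. We also have bounds in integral form. The second one doubles the exponent in \cite[Appendix B]{M}.

\begin{theorem}\label{thm:moments}
Let $\nu_n$ and $\nu'_{n'}$ come from two systems that satisfy the assumptions of Theorem~\ref{thm:Lip} with the same data. There are $C$ and $\kappa>1$ such that, with $L_k(x,y)=\min(|\log d(x,y)|,\kappa^k)$,
\[
\sup_{x}\int L_n(x,y)^\alpha\,d\nu_n(y)\le C,\qquad
\iint L_{\min(n,n')}(x,y)^{2\alpha}\,d\nu_n(x)\,d\nu'_{n'}(y)\le C .
\]
\end{theorem}

Next we drop all global regularity of the maps.

\begin{theorem}\label{thm:loc}
Consider a non-degenerate system. There is $\theta\in(0,1)$ for which the following hold.
\begin{itemize}
\item[(a)] Let $\alpha>0$. Suppose that almost surely $\pi_i\{f:R_f(x,r)>e^tr\}\le C_0t^{-\alpha}$ for all $i,x,r$ and $t>0$. Then for some $C$, all $x$ and all $0<r<1/20$,
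\[
\nu_n(B_r(x))\le C\,\frac{\log|\log r|}{|\log r|^{\alpha}}+C\theta^n .
\]
\item[(b)] Let $\omega:[0,1]\to[0,1]$ be non-decreasing, and positive on $(0,1]$. Suppose that almost surely $\int\omega(R_f(x,r))\,d\pi_i(f)\le C_0\,\omega(r)$ for all $i,x,r$. Then for some $C,c>0$ and all $x$ and $0<r\le 1$,
\[
\nu_n(B_r(x))\le C\omega(r)^c+C\theta^n .
\]
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:stat}
If the $f_i$ are i.i.d.\ and $Z$ is independent of them with a stationary law $\nu$, then $\nu_n=\nu$ for all $n$. Letting $n\to\infty$ gives Theorems~\ref{thm:introLip} and~\ref{thm:introLoc}.
\end{remark}

\begin{remark}
Part (b) with $\omega(r)=r^\beta$ contains the H\"older estimate of \cite{GKM}. With $\omega(r)=(1+|\log r|)^{-\beta}$ it contains the theorem of \cite{M} on bi-H\"older maps. Indeed, $R\le Lr^{\gamma}$ with $L\ge1$ implies $\omega(R)\le\big(1+\frac{1+\log L}{\gamma}\big)^\beta\omega(r)$, and this factor is integrable under the hypothesis made there. The assumption of (b) is much weaker than either. For instance, on the circle it holds with $\omega(r)=r$ if $f^{-1}$ is the distribution function of a random non-atomic, fully supported probability measure whose mean has bounded density.
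\end{remark}

For distinct points put $[a,a',z,z']=\dfrac{d(a,a')\,d(z,z')}{d(a,z)\,d(a',z')}$. We say that $\mu$ has \emph{bounded cross-ratio distortion} if there is $A$ such that
\[
[a,a',z,z']\le A\,[f(a),f(a'),f(z),f(z')]
\]
for $\mu$-a.e.\ $f$ and all quadruples. This holds for every law on M\"obius maps of a sphere. It also holds for every law on isometries of a proper Gromov hyperbolic space, acting on the boundary with a visual metric.

\begin{theorem}\label{thm:iff}
Let $\mu$ have no invariant measure and bounded cross-ratio distortion. Let $\nu$ be $\mu$-stationary, and put $p(t)=\sup_{x,r}\mu\{f:R_f(x,r)>e^tr\}$. Then $\nu$ is H\"older if and only if $p(t)$ decays exponentially, and
\[
\sup\{\alpha\ge0:\ \nu\text{ is $\alpha$-log-H\"older}\}=\sup\{\alpha\ge0:\ p(t)=O(t^{-\alpha})\}.
\]
\end{theorem}

The logarithmic estimates above are optimal already for i.i.d.\ projective maps of the circle.

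\begin{theorem}\label{thm:sharp}
Let $\alpha>0$, and let $\chi>0$ be non-decreasing with $\chi(s)=o(s)$ as $s\to\infty$. Each of the following occurs for some law $\mu$ on $\SL(2,\R)$ with no invariant measure on $\RP^1$, and a $\mu$-stationary measure $\nu$.
\begin{itemize}
\item[(i)] $\int\ell^\alpha d\mu<\infty$, but for all $\alpha'>\alpha$ the measure $\nu$ is not $\alpha'$-log-H\"older and $\iint|\log d(x,y)|^{2\alpha'}d\nu\,d\nu=\infty$.
\item[(ii)] $\int\ell^\alpha d\mu<\infty$, and there are $r_j\to0$ and sets $F_j$ with $|F_j|\le|\log r_j|^{\alpha/2}$ such that $\nu(B_{r_j}(F_j))\ge j\,\chi(\log2|F_j|)\,|\log r_j|^{-\alpha}$ for large $j$.
\item[(iii)] $\sup_{x,r}\int(\log^+(R_f(x,r)/r))^\alpha d\mu<\infty$, and there are $o\in\RP^1$ and $r_j\to0$ such that $\nu(B_{r_j}(o))\ge j\,\chi(\log|\log r_j|)\,|\log r_j|^{-\alpha}$ for large $j$.
\end{itemize}
\end{theorem}

Finally, two natural relaxations of Definition~\ref{def:nd} fail.

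\begin{proposition}\label{prop:dep}
Suppose that in {\rm(I)} one conditions only on $Z$ and $f_1,\dots,f_{i-1}$, or that in {\rm(II)} one omits the bound $\pi_i\le b\lambda_i$. Then there are systems of uniformly bi-Lipschitz maps, with fixed data and arbitrarily large $n$, for which $\nu_n$ has an atom of mass bounded away from zero.
\end{proposition}

\section{Separation of orbits}\label{sec:sep}

\subsection{Outline of the proof}

We count time backwards from the last step. For $x\in M$ put
\[
g_j=f_{n+1-j},\qquad y_j=T_{n-j}(Z),\qquad x_0=x,\quad x_j=g_j^{-1}(x_{j-1}).
\]
Thus $y_0$ has law $\nu_n$, and $y_j=g_j^{-1}(y_{j-1})$. Given $\delta>0$, let
\[
J(x)=\min\{0\le j\le n:\ d(x_j,y_j)>\delta\},\qquad \min\emptyset=\infty .
\]
All our upper bounds come from the following statement, which involves no regularity of the maps.

\begin{proposition}\label{prop:sep}
For a non-degenerate system there are $\delta,\theta\in(0,1)$ and $C_1$, depending only on $M$, $b$ and $\mu$ or $K$, such that for all $x\in M$, $0\le k\le n$ and $1\le i\le n$,
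\[
\p\big(J(x)>k\mid g_i\big)\le C_1\theta^k\quad\text{almost surely.}
\]
\end{proposition}

So if $y_0$ is very close to $x$, then most likely the last few maps did all the contracting. Allowing a conditioning on $g_i$ lets us decouple the size of one map from the number of maps involved.

To prove the proposition, we condition on the event that the two orbits stay close. If this event is not exponentially unlikely, the conditioning hardly changes the law of a typical step. One orbit is determined by the earlier maps and the other by the later ones. In Section~\ref{ss:ent} we reveal a suitable subset of the maps, so that some remaining map becomes nearly independent both of its past and of its future. That map is then nearly independent of the point it is applied to, and also of the approximate position of the image. By Section~\ref{ss:one}, this would produce a deterministic image.

\subsection{An entropy lemma}\label{ss:ent}

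We write $D(\cdot\|\cdot)$ for relative entropy and $I(\cdot\,;\cdot\mid\cdot)$ for conditional mutual information. We use the chain rule, the data processing inequality and Pinsker's inequality on Polish spaces; see \cite{Gr}. For $w=(w_1,\dots,w_s)$ and $S\subset[s]=\{1,\dots,s\}$, put $w_S=(w_i)_{i\in S}$. If $P$ is a law of $w$, then $P_S$ is the law of $w_S$, and $P_{i|S}$ is the conditional law of $w_i$ given $w_S$.

\begin{lemma}\label{lm:ent}
Let $P\in\mP(G^s)$ satisfy $P_{i|[s]\setminus\{i\}}\le b\lambda_i$ almost surely for all $i$, where $\lambda_i\in\mP(G)$. Let $0<\eps<1$, let $P(A)\ge e^{-\eps s}$, and put $Q=P(\cdot\mid A)$. Then there are $i$ and $S\not\ni i$ such that
\begin{equation}\label{eq:ent}
I_Q(w_i;w_{<i}\mid w_S)+I_Q(w_i;w_{>i}\mid w_S)+2\,\E_QD(Q_{i|S}\|P_{i|S})\le\frac{2\log b+4}{\log(1/\eps)} .
\end{equation}
\end{lemma}

\begin{proof}
Averaging the hypothesis gives $P_{i|S}\le b\lambda_i$ for all $S\not\ni i$. Hence $P\le b^s\lambda$, where $\lambda=\lambda_1\times\dots\times\lambda_s$. Also $Q\le e^{\eps s}P$. Therefore
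\[
\Phi(S)=D(Q_S\|\lambda_S)\quad\text{and}\quad\Psi(S)=D(Q_S\|P_S)
\]
are finite, and $0\le\Psi\le\eps s$. Write $\partial_i\Phi(S)=\Phi(S\cup\{i\})-\Phi(S\setminus\{i\})$, and likewise for $\Psi$. For $i\notin S\cup S'$ the chain rule gives
\begin{gather}
\partial_i\Psi(S)=\E_QD(Q_{i|S}\|P_{i|S})\ge0,\label{eq:c1}\\
\partial_i\Phi(S)=\E_QD(Q_{i|S}\|\lambda_i)\le\partial_i\Psi(S)+\log b,\label{eq:c2}\\
\partial_i\Phi(S\cup S')-\partial_i\Phi(S)=I_Q(w_i;w_{S'}\mid w_S).\label{eq:c3}
\end{gather}

Let $S_u$ be obtained from $[s]$ by erasing each index independently with probability $u$. Consider the polynomials
\[
\phi(u)=\tfrac1s\big(\Phi([s])-\E\,\Phi(S_u)\big),\qquad
\psi(u)=\tfrac1s\big(\Psi([s])-\E\,\Psi(S_u)\big).
\]
Differentiating in the erasure probability of each index, we get
\begin{equation}\label{eq:der}
\phi'(u)=\frac1s\sum_i\E\,\partial_i\Phi(S_u),\qquad\psi'(u)=\frac1s\sum_i\E\,\partial_i\Psi(S_u).
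\end{equation}
Now restore the erased indices one at a time, from left to right or from right to left. Since $\partial_i\Phi(S)$ does not depend on whether $i\in S$, the two telescoping sums give
\begin{equation}\label{eq:tel}
\frac{\phi(u)}u=\frac1s\sum_i\E\,\partial_i\Phi\big(S_u\cup\{j<i\}\big)
=\frac1s\sum_i\E\,\partial_i\Phi\big(S_u\cup\{j>i\}\big).
\end{equation}
The same identities hold for $\psi$ and $\Psi$. We have $0\le\psi\le\eps$ and $\psi'\ge0$ on $[0,1]$, so \eqref{eq:c2} yields
\[
\phi(\eps)/\eps\le\psi(\eps)/\eps+\log b\le1+\log b .
\]

Let $\Delta(u)$ be the mean of the left side of \eqref{eq:ent} when $i$ is uniform in $[s]$ and $S=S_u\setminus\{i\}$. By \eqref{eq:c1}, \eqref{eq:c3}, \eqref{eq:der} and \eqref{eq:tel},
\[
\Delta(u)=2\Big(\frac{\phi(u)}u-\phi'(u)\Big)+2\psi'(u)=-2u\Big(\frac{\phi(u)}u\Big)'+2\psi'(u).
\]
Since $\phi(1)\ge0$, it follows that
\[
\int_\eps^1\Delta(u)\,\frac{du}u\le2\,\frac{\phi(\eps)}\eps+2\,\frac{\psi(1)}\eps\le2\log b+4 .
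\]
As $\int_\eps^1du/u=\log(1/\eps)$, some $u$, and then some $i$ and $S$, give \eqref{eq:ent}.
\end{proof}

\subsection{Absence of deterministic images}\label{ss:one}

Let $K\subset\mP(G)$ be a compact set of measures with no deterministic image. Let $\widehat K$ be the set of barycenters $\int\pi\,d\Pi(\pi)$ with $\Pi\in\mP(K)$. It is convex, and it is compact as a continuous image of $\mP(K)$. Its elements have no deterministic image either: if $\{f:f_*\sigma=\sigma'\}$ has full measure for a barycenter, then it has full measure for $\Pi$-a.e.\ $\pi$. If a conditional law lies almost surely in $\widehat K$, then so does the conditional law with respect to any smaller $\sigma$-algebra.

\begin{lemma}\label{lm:one}
There are $\delta,\gamma\in(0,1)$ with the following property. If $(w,a,a')$ is a random element of $G\times M\times M$ with $d(w(a),a')\le\delta$ almost surely, and $\pi\in\widehat K$, then
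\[
I(w;a)+I(w;a')+2D(\Law(w)\|\pi)\ge\gamma .
\]
\end{lemma}

\begin{proof}
The left side equals
\[
D\big(\Law(w,a)\,\|\,\pi\times\Law(a)\big)+D\big(\Law(w,a')\,\|\,\pi\times\Law(a')\big).
\]
Suppose that $(w_k,a_k,a_k')$ and $\pi^{(k)}$ violate the claim with $\delta=\gamma=1/k$. Pass to a subsequence along which $\pi^{(k)}\to\pi\in\widehat K$, $\Law(a_k)\to\sigma$ and $\Law(a_k')\to\sigma'$. By Pinsker's inequality,
\[
\Law(w_k,a_k)\to\pi\times\sigma,\qquad \Law(w_k,a_k')\to\pi\times\sigma'.
\]
The map $(f,y)\mapsto(f,f(y))$ is continuous and $d(w_k(a_k),a_k')\le1/k$. So this map sends $\pi\times\sigma$ to $\pi\times\sigma'$. Disintegrating over $f$, we get $f_*\sigma=\sigma'$ for $\pi$-a.e.\ $f$, a contradiction.
\end{proof}

\begin{lemma}\label{lm:many}
There is $\eps=\eps(K,b)>0$ with the following property. Let $P$ be as in Lemma~\ref{lm:ent}, and assume also that $P_{i|[s]\setminus\{i\}}\in\widehat K$ almost surely for all $i$. Let $a_i=a_i(w_{<i})$ and $a_i'=a_i'(w_{>i})$ be measurable $M$-valued functions. Then
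\[
P\big(d(w_i(a_i),a_i')\le\delta\text{ for all }i\big)\le e^{-\eps s}.
\]
\end{lemma}

\begin{proof}
Choose $\eps\in(0,1)$ so that the right side of \eqref{eq:ent} is less than $\gamma$. If the event $A$ in question had probability greater than $e^{-\eps s}$, Lemma~\ref{lm:ent} would provide $i$ and $S$. For $Q$-a.e.\ value of $w_S$, apply Lemma~\ref{lm:one} to $(w_i,a_i,a_i')$ under $Q(\cdot\mid w_S)$, with $\pi=P_{i|S}\in\widehat K$. Integrating over $w_S$ gives
\[
I_Q(w_i;a_i\mid w_S)+I_Q(w_i;a_i'\mid w_S)+2\,\E_QD(Q_{i|S}\|P_{i|S})\ge\gamma .
\]
By the data processing inequality, this contradicts \eqref{eq:ent}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sep}}

We first reduce case (I) to case (II) by grouping the maps into blocks.

In case (I), some convolution power $\mu^{*m}$ has no deterministic image. We recall the argument of \cite{GKM}. Suppose that $(T_m)_*\sigma$ is almost surely constant for i.i.d.\ maps of law $\mu$. Then $\sigma_j=(T_j)_*\sigma$ is a function of $f_1,\dots,f_j$, and by invertibility also a function of $f_{j+1},\dots,f_m$. So it is constant as well, and $f_*\sigma_{j-1}=\sigma_j$ for $\mu$-a.e.\ $f$. If this happened for every $m$, any accumulation point of the averages $\frac1m\sum_{j<m}\sigma_j$ would be invariant.

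Fix such an $m$, and take a block of $m$ consecutive maps. Reveal them one at a time, given $Z$ and all maps outside the block. We find that the conditional law of their composition lies in
\[
K=\{\pi\in\mP(G):\ b^{-m}\mu^{*m}\le\pi\le b^m\mu^{*m}\}.
\]
This set is closed and tight, hence compact. Its elements have no deterministic image and are dominated by $b^m\mu^{*m}$. In case (II) we simply take $m=1$.

Now consider the blocks $\{j+1,\dots,j+m\}\subset\{1,\dots,k\}$, with $j$ divisible by $m$, that do not contain $i$. Their number $s$ is at least $k/m-2$. Let $w_1,\dots,w_s$ be the corresponding compositions $g_{j+1}\circ\dots\circ g_{j+m}$, listed in the order in which the system applies them. Condition on $Z$ and on all maps outside these blocks, including $g_i$. The conditional law $P$ of $(w_1,\dots,w_s)$ almost surely satisfies the assumptions of Lemma~\ref{lm:many}, with $b^m$ in place of $b$.

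The composition over the block $\{j+1,\dots,j+m\}$ sends $y_{j+m}$ to $y_j$. Under the conditioning, $y_{j+m}$ is a function of the earlier $w$'s and $x_j$ is a function of the later ones. On the event $J(x)>k$ we have $d(y_j,x_j)\le\delta$ for every block. By Lemma~\ref{lm:many}, this event has conditional probability at most $e^{-\eps s}\le e^{2\eps}e^{-\eps k/m}$. \qed

\section{Lipschitz homeomorphisms}\label{sec:Lip}

Here we prove Theorem~\ref{thm:Lip}. Put $\ell_i=\ell(g_i)$ and $\Sigma_k=\ell_1+\dots+\ell_k$. Since $d(x_j,y_j)\le e^{\Sigma_j}d(x,y_0)$,
\begin{equation}\label{eq:dist}
J(x)<\infty\quad\Longrightarrow\quad d(x,y_0)>\delta e^{-\Sigma_{J(x)}}.
\end{equation}
By enlarging $C$ we may assume that $r$ is small. Then $t=\log(\delta/r)$ is large, and $t\ge|\log r|/2$. Let $J=\max_{x\in F}J(x)$. By \eqref{eq:dist}, if $y_0\in B_r(F)$, then either $J=\infty$ or $\Sigma_J>t$.

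Proposition~\ref{prop:sep} gives $\p(J>k\mid g_i)\le C_1N\theta^k$ for $k\le n$. Hence
\begin{equation}\label{eq:Wald}
\begin{split}
\E\Big[\Ind_{J<\infty}\sum_{i\le J}\ell_i^\alpha\Big]
&\le\sum_{i=1}^n\E\big[\ell_i^\alpha\,\p(J\ge i\mid g_i)\big]\\
&\le C_0\sum_{i\ge1}\min(1,C_1N\theta^{i-1})\le C\log2N .
\end{split}
\end{equation}
If $\alpha\le1$, then $\Sigma_J^\alpha\le\sum_{i\le J}\ell_i^\alpha$. Markov's inequality and the bound $\p(J=\infty)\le C_1N\theta^n$ then prove \eqref{eq:Lip}, for every $N$.

For $\alpha>1$ we truncate as in the Fuk--Nagaev inequality \cite{FN}. Put
\[
\eta=\frac{\alpha-1}{4\alpha},\qquad k=\min\Big(n,\Big\lfloor\frac t{4C_0}\Big\rfloor\Big),\qquad X_i=\min(\ell_i,\eta t).
\]
Then
\[
\nu_n(B_r(F))\le\p(J>k)+\p\big(J\le k,\ \ell_i>\eta t\text{ for some }i\le J\big)+\p(X_1+\dots+X_k>t).
\]
Take $c=\log(1/\theta)/(8C_0)$. For $N\le r^{-c}$ the first term is at most $C_1N\theta^n+Cr^{c}$. By \eqref{eq:Wald}, the second is at most $C(\eta t)^{-\alpha}\log2N$.

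For the third term let $\tau=2\alpha t^{-1}\log t$. For large $t$, the concave function $\log2+(\alpha-1)\log X-\tau X$ is non-negative at $X=1$ and at $X=\eta t$. So $e^{\tau X}\le2X^{\alpha-1}$ on $[1,\eta t]$, and
\[
e^{\tau X_i}\le1+\tau X_ie^{\tau X_i}\le1+2\tau\ell_i^\alpha .
\]
Thus $\E[e^{\tau X_i}\mid g_1,\dots,g_{i-1}]\le e^{2\tau C_0}$, and the third term is at most
\[
e^{-\tau t+2\tau C_0k}\le e^{-\tau t/2}=t^{-\alpha}.
\]
Adding the three bounds gives \eqref{eq:Lip}. \qed

\section{General homeomorphisms}\label{sec:loc}

\subsection{Proof of Theorem~\ref{thm:loc}}

We may assume that $r$ is small, and in particular that $r<\delta$. Define $r_0=r$ and $r_j=R_{g_j}(x_{j-1},r_{j-1})$. The function $R$ is upper semicontinuous in $(f,x,r)$, so $(x_j,r_j)$ is a measurable function of $g_1,\dots,g_j$. If $y_0\in B_r(x)$, then by induction $d(x_j,y_j)\le r_j$ for all $j$. Hence, by Proposition~\ref{prop:sep}, for every $k\le n$,
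\begin{equation}\label{eq:master}
\nu_n(B_r(x))\le C_1\theta^k+\p\Big(\max_{j\le k}r_j>\delta\Big).
\end{equation}
The conditional law of $g_j$ given $g_1,\dots,g_{j-1}$ is an average of $\pi_{n+1-j}$. It therefore satisfies the assumption of (a) or (b), which we apply at $(x_{j-1},r_{j-1})$.

\smallskip
(a) Put $t=\log(\delta/r)$ and $\xi_j=\log^+(r_j/r_{j-1})$, with $\xi_j=0$ if $r_{j-1}=0$ (in which case $r_j=0$). Then $\p(\xi_j>v\mid g_1,\dots,g_{j-1})\le C_0v^{-\alpha}$ for $v>0$. The event in \eqref{eq:master} implies $\xi_1+\dots+\xi_k>t$. In that case one summand exceeds $t/2$, or two summands exceed $t/(2k)$. So
\[
\nu_n(B_r(x))\le C_1\theta^k+kC_0(2/t)^\alpha+k^2C_0^2(2k/t)^{2\alpha}.
\]
The choice $k=\min\big(n,\lceil\alpha\log t/\log(1/\theta)\rceil\big)$ gives the claim.

\smallskip
(b) We may take $C_0\ge2$. By induction $\E\,\omega(r_j)\le C_0^j\omega(r)$. So the probability in \eqref{eq:master} is at most $2C_0^k\omega(r)/\omega(\delta)$. Let $k_0$ be the largest integer with $C_0^{k_0}\omega(r)\le\theta^{k_0}$, and take $k=\min(n,k_0)$. Then $\nu_n(B_r(x))\le C\theta^k$. By maximality of $k_0$, we have $\theta^{k_0+1}\le\omega(r)^c$ with $c=\log(1/\theta)/\log(C_0/\theta)$. \qed

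\subsection{Proof of Theorem~\ref{thm:iff}}

If $\mu$ has no invariant measure, then a stationary measure $\nu$ has no atoms. Indeed, the atoms of maximal mass would form a finite invariant set. By compactness there is $c_\nu>0$ such that
\begin{equation}\label{eq:half}
\nu(B_{c_\nu}(z))\le1/2\quad\text{for all }z\in M .
\end{equation}

Fix $x$, $r>0$ and $t>0$. Put $\rho=C_2e^{-t/2}$, where $C_2=\max(2,\sqrt{2A/c_\nu})$. Let $f$ satisfy the cross-ratio bound and $R_f(x,r)>e^tr$. Then $r<e^{-t}\le\rho/2$. There is $x'\in B_r(x)$ such that $a=f^{-1}(x)$ and $a'=f^{-1}(x')$ are more than $e^tr$ apart. For distinct $z,z'$ outside $f^{-1}(B_\rho(x))$ we get
\[
e^tr\,d(z,z')\le[a,a',z,z']\le A\,[x,x',f(z),f(z')]\le\frac{Ar}{\rho\cdot\rho/2}.
\]
Hence $d(z,z')\le c_\nu$. By \eqref{eq:half}, $\nu(f^{-1}(B_\rho(x)))\ge1/2$. Integrating over $f$ and using stationarity, we obtain
\[
p(t)\le2\sup_x\nu\big(B_{C_2e^{-t/2}}(x)\big).
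\]
Thus $p$ decays exponentially if $\nu$ is H\"older, and $p(t)=O(t^{-\alpha})$ if $\nu$ is $\alpha$-log-H\"older.

Conversely, if $p(t)=O(t^{-\alpha})$, then $\nu$ is $\alpha'$-log-H\"older for all $\alpha'<\alpha$, by Theorem~\ref{thm:loc}(a) and Remark~\ref{rem:stat}. If $p(t)=O(e^{-2\beta t})$ with $\beta>0$, then Theorem~\ref{thm:loc}(b) applies with $\omega(r)=r^\beta$, so $\nu$ is H\"older. \qed

\section{Examples}\label{sec:ex}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Give $\RP^1$ the metric $d([u],[v])=|u\wedge v|$, where $u,v$ are unit vectors. For $g\in\SL(2,\R)$,
\[
d(g[u],g[v])=\frac{d([u],[v])}{|gu|\,|gv|},\qquad\text{so}\quad\Lip(g^{\pm1})\le\|g\|^2 .
\]
Let $h_{z,t}$ be the symmetric matrix with eigenvalue $e^t$ on the line $z$ and $e^{-t}$ on $z^\perp$. The formula above gives
\begin{equation}\label{eq:h}
d(h_{z,t}y,z)\le\frac{e^{-2t}}{d(y,z^\perp)},\qquad
\frac{R_{h_{z,t}}(x,r)}r\le\min\Big(e^{2t},\frac1{d(x,z)}\Big).
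\end{equation}
Let $\mathcal A_0$ consist of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and its transpose. Each of the two preserves only the Dirac mass at its own fixed point. So a law charging both has no invariant measure. Put $o=[1:0]$.

\smallskip
\emph{Part} (i). Let $\mu$ give mass $1/4$ to each element of $\mathcal A_0$, and mass $1/2$ to the law of $h_{o,\xi}$, where $\p(\xi\ge t)=t^{-\alpha}(1+\log t)^{-2}$ for $t\ge1$. Then $\int\ell^\alpha d\mu<\infty$. By stationarity, \eqref{eq:half} and \eqref{eq:h},
\[
\nu\big(B_{e^{-2t}/c_\nu}(o)\big)\ge\tfrac14\,t^{-\alpha}(1+\log t)^{-2}.
\]
Both claims follow; for the second, restrict both variables to this ball.

\smallskip
\emph{Parts} (ii) \emph{and} (iii). We construct inductively finite sets $\mathcal A_j\subset\SL(2,\mathbb Q)$, $j\ge1$. At stage $j$, call the elements of $\mathcal A_0\cup\dots\cup\mathcal A_{j-1}$ \emph{old}, and let $m_j$ be their number. Clear the denominators in each old matrix and in its inverse, and let $H_j$ bound the norms of the resulting integer matrices. For a parameter $t_j$ put
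\[
k_j=\Big\lfloor\frac{\alpha\log t_j}{2\log m_j}\Big\rfloor,\qquad q_j=2^{-j}t_j^{-\alpha},\qquad r_j=e^{-t_j}.
\]
Starting from $t_0=1$, choose $t_j>t_{j-1}+1$, with $e^{t_j}$ an integer, so large that
\begin{equation}\label{eq:tj}
k_jt_j^{-\alpha/2}\le\tfrac12,\qquad3H_j^{2k_j}\le e^{\sqrt{t_j}},\qquad
2^{-j-2}k_j\ge j\,\chi\big((\alpha+2)\log t_j\big).
\end{equation}
This is possible because $k_j$ grows like a constant times $\log t_j$, and $\chi(s)=o(s)$.

Let $W_j$ be the set of products of fewer than $k_j$ old matrices, including the identity. Then $|W_j|\le m_j^{k_j}\le t_j^{\alpha/2}$. Define
\[
\text{for (ii):}\quad Z_j=\{o\},\ \ F_j=W_j\,o;\qquad\quad
\text{for (iii):}\quad Z_j=W_j^{-1}o,\ \ F_j=\{o\}.
\]
In both cases, for every $w\in W_j$ there is $z(w)\in Z_j$ with $wz(w)\in F_j$. Put $\mathcal A_j=\{h_{z,t_j}:z\in Z_j\}$. These matrices are rational, and their norms exceed those of all old matrices. Let $\mu$ give mass $q_j$ to each of them. The total mass of $\bigcup_{i\ge j}\mathcal A_i$ is at most $t_j^{-\alpha/2}<1$. Split the remaining mass equally over $\mathcal A_0$.

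We check the moments. In case (ii), $\mathcal A_j$ contributes at most $q_j(1+2t_j)^\alpha\le3^\alpha2^{-j}$ to $\int\ell^\alpha d\mu$. In case (iii), the points of $Z_j$ are represented by integer vectors of length at most $H_j^{k_j}$, so they are $H_j^{-2k_j}$-separated. By \eqref{eq:tj}, at most one of them lies within $e^{-\sqrt{t_j}}$ of a given point $x$. By \eqref{eq:h}, the contribution of $\mathcal A_j$ to $\int(\log^+(R_f(x,r)/r))^\alpha d\mu$ is at most
\[
q_j(2t_j)^\alpha+|Z_j|\,q_j\,t_j^{\alpha/2}\le(2^\alpha+1)2^{-j}.
\]
Both series converge.

For the lower bound, write $k=k_j$. Take independent $g_1,\dots,g_k$ of law $\mu$ and $y$ of law $\nu$. Each point $g_{i+1}\cdots g_ky$ has law $\nu$. For $1\le i\le k$, let $E_i$ be the event that
\begin{itemize}
\item $g_1,\dots,g_{i-1}$ are old at stage $j$, so that $w=g_1\cdots g_{i-1}\in W_j$;
\item $g_i=h_{z(w),t_j}$;
\item $d(g_{i+1}\cdots g_ky,\ z(w)^\perp)>c_\nu$.
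\end{itemize}
These events are disjoint. By \eqref{eq:tj} and \eqref{eq:half}, $\p(E_i)\ge\frac12\cdot q_j\cdot\frac12$. On $E_i$, by \eqref{eq:h}, the distance from $g_1\cdots g_ky$ to $wz(w)\in F_j$ is at most $H_j^{2k}e^{-2t_j}/c_\nu$. This is less than $r_j$ for large $j$. Hence
\[
\nu(B_{r_j}(F_j))\ge k_jq_j/4\ge j\,\chi\big((\alpha+2)\log t_j\big)\,t_j^{-\alpha}.
\]
Both $\log2|F_j|$ and $\log|\log r_j|$ are at most $(\alpha+2)\log t_j$, so (ii) and (iii) follow. \qed

\subsection{Proof of Proposition~\ref{prop:dep}}

\emph{Conditioning only on the past.} Let $\mu$ be uniform on the two matrices of $\mathcal A_0$ and their inverses, and fix $Z$. Regard $T_{i-1}$ as a reduced word in these four letters. If the word is empty, choose $f_i$ uniformly. Otherwise let $f_i$ cancel its outermost letter with probability $3/4$, and be each other letter with probability $1/12$. Given the past, the law of $f_i$ lies between $\mu/3$ and $3\mu$. The length of the word is a positive recurrent birth and death chain, so $\inf_n\p(T_{2n}=\mathrm{id})>0$.

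\smallskip
\emph{No domination.} Let $M=(\R/\Z)\times(\Z/2\Z)$, a compact group consisting of two circles, and let $\mathfrak m$ be its Haar measure. Fix a diffeomorphism $h$ that preserves each circle but not $\mathfrak m$. Let $\mu_0$ be the law of the following map: apply $h$ or the identity with equal probabilities, and then rotate the first circle by an independent uniform angle.

Take independent $\varphi_1,\dots,\varphi_n$ of law $\mu_0$, points $z_1,\dots,z_{n-1}$ of law $\mathfrak m$, and $z_0$ uniform on $\{(0,0),(0,1)\}$. Put $z_n=0$ and $Z=0$, and define
\[
f_i(\cdot)=\varphi_i(\cdot)+v_i,\qquad v_i=z_i-\varphi_i(z_{i-1}).
\]
These maps are uniformly bi-Lipschitz. Since $T_n(z_0)=0$, we have $\nu_n(\{0\})=1/2$.

Let $\mathcal F_i$ be generated by $(\varphi_j,v_j)_{j<i}$, $(\varphi_j)_{j>i}$ and $(z_j)_{j\ge i}$. Every $f_j$ with $j\ne i$ is $\mathcal F_i$-measurable. Given $z_0$, all the $\varphi_j$ and $(z_j)_{j\ge i}$, the variables $v_1,\dots,v_{i-1}$ are independent with law $\mathfrak m$. So $(z_0,\varphi_i)$ is independent of $\mathcal F_i$. Since $z_{i-1}=T_{i-1}(z_0)$, the law of $f_i$ given $\mathcal F_i$ is that of
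\[
\varphi(\cdot)-\varphi(a^*)+z .
\]
Here $\varphi$ has law $\mu_0$, and $a^*$ is independent of $\varphi$ and uniform on $\{a,a'\}$. The parameters are $z\in M$, a point $a$ of the first circle and a point $a'$ of the second. These laws form a compact set $K$, and $\pi_i\in\widehat K$.

It remains to see that no law in $K$ has a deterministic image. Suppose that one of them sends $\sigma$ to $\sigma'$ almost surely. Comparing the two values of $a^*$, we see that $\sigma'$ is invariant under translation by $\varphi(a)-\varphi(a')$ for a.e.\ $\varphi$. This element is uniformly distributed on $(\R/\Z)\times\{1\}$, which generates $M$. Hence $\sigma'=\mathfrak m$. Then $\varphi_*\sigma=\mathfrak m$ for a.e.\ $\varphi$, so $\sigma=\mathfrak m=h_*\sigma$. This contradicts the choice of $h$. \qed

\appendix

\section{Moments and joint regularity}\label{app}

We prove Theorem~\ref{thm:moments} with $\kappa=\theta^{-1/(2\alpha)}$, in the notation of Section~\ref{sec:Lip}. Fix $x$ and write $J=J(x)$. Let $V_i=J^\alpha$ if $i\le J<\infty$, and $V_i=0$ otherwise. Since $\Sigma_J\le J\max_{i\le J}\ell_i$,
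\begin{equation}\label{eq:V}
\Ind_{J<\infty}\,\Sigma_J^\alpha\le\sum_{i=1}^n\ell_i^\alpha V_i .
\end{equation}
By Proposition~\ref{prop:sep},
\[
\E[V_i^2\mid g_i]\le\sum_{k\ge i}C_1k^{2\alpha}\theta^{k-1}=:\beta_i^2,\qquad\text{and}\qquad\sum_i\beta_i<\infty .
\]
So the left side of \eqref{eq:V} has expectation at most $C_0\sum_i\beta_i$. If $J<\infty$, then $L_n(x,y_0)\le\log(1/\delta)+\Sigma_J$ by \eqref{eq:dist}. The event $J=\infty$ contributes at most $\kappa^{\alpha n}C_1\theta^n\le C_1$ to $\E L_n(x,y_0)^\alpha$. This proves the first bound.

For the second bound, realize the two systems independently, and mark the objects of the second one by primes. Use each endpoint as the target for the other system: put $J=J(y_0')$ and $J'=J'(y_0)$. The event that $J$ or $J'$ is infinite contributes at most $2C_1$, by the choice of $\kappa$. Outside this event, \eqref{eq:dist} and \eqref{eq:V} give
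\[
|\log d(y_0,y_0')|\le\log(1/\delta)+\min(\Sigma_J,\Sigma'_{J'}),
\qquad
\min(\Sigma_J,\Sigma'_{J'})^{2\alpha}\le\sum_{i,j}\ell_i^\alpha(\ell'_j)^\alpha V_iV_j' .
\]
Conditioning first on the whole second system shows that $\E[V_i^2\mid g_i,g_j']\le\beta_i^2$. By symmetry, $\E[(V_j')^2\mid g_i,g_j']\le\beta_j^2$. The conditional Cauchy--Schwarz inequality gives $\E[V_iV_j'\mid g_i,g_j']\le\beta_i\beta_j$. As $g_i$ and $g_j'$ are independent, the double sum has expectation at most $C_0^2(\sum_i\beta_i)^2$. \qed

\end{document}
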